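\documentclass[aps,prl,reprint,floatfix]{revtex4-1}
\usepackage{amsmath}
\newcommand{\braket}[2]{\langle #1 | #2 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\ketbra}[2]{| #1 \rangle\langle #2 |}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tt}{T_{\mathrm{tot}}}
\begin{document}

\title{A Single Spectral Sum Determines the Speed of Quantum Walk Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous-time quantum walk can search quickly on a poorly connected graph, and slowly on a well connected one. In this paper, we identify what does set its speed. For every connected graph, marked vertex, and runtime, we determine up to a universal constant the highest success probability attainable by varying the jumping rate in time. It is the reciprocal of one sum over the Laplacian spectrum, and no spectral condition is needed. This proves that the $\Theta(N^{3/4})$ search of Meyer and Wong on the simplex of complete graphs is the best possible for their Hamiltonian. It also lowers the total runtime of that Hamiltonian on three- and four-dimensional cubic lattices to the optimal $\Theta(N^{2/3})$ and $\Theta(\sqrt{N \log N})$. Finally, it yields the worst-case runtime of regular graphs as a function of their vertex, edge, algebraic, or normalized algebraic connectivity.
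\end{abstract}

\maketitle

%-------------------------------------------------------------------------------

\textit{Introduction.}---The quantum walk of Childs and Goldstone \cite{CG2004} finds a marked vertex in $O(\sqrt{N})$ time on some $N$-vertex graphs but not on others. Meyer and Wong \cite{MW2015} showed with two examples that connectivity does not separate these cases. Two complete graphs joined by an edge are searched in $\Theta(\sqrt{N})$ time, while their algorithm for the well connected simplex of complete graphs takes $\Theta(N^{3/4})$ time. That algorithm changes the jumping rate once, and they did not rule out a faster one that changes it in some other way.

More is now known when the rate is fixed. A constant normalized spectral gap suffices for fast search \cite{CNAO2016}, and Chakraborty, Novo, and Roland \cite{CNR2020} found the runtime and success probability for all graphs obeying a spectral condition, which requires that the gap not be too small (see also \cite{CGTX2022}). Varying rates have been analyzed for particular families, such as the weighted simplex \cite{Wong2015} and periodic graphs \cite{MarshWang2021}, and for a related adiabatic problem, again under a spectral condition \cite{Braida2025}. As for lower bounds, Li \cite{Li2026} recently showed that on many vertex-transitive graphs, no local algorithm beats the square root of the classical hitting time. On the simplex, and on cubic lattices of dimension $d \ge 3$, this square root is only $\Theta(\sqrt{N})$.

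In this paper, we give matching upper and lower bounds for every connected graph, optimized over all time-dependent jumping rates. We first describe the model and state the result. Then we prove a limit on all schedules and construct a schedule that attains it. Finally, we apply the result to the two examples of \cite{MW2015}, to cubic lattices (Table~\ref{table:lattices}), and to the question of what connectivity can guarantee (Table~\ref{table:connectivity}).

\begin{table}
\caption{\label{table:lattices}Scalings of the total runtime, with classical repetitions, on $d$-dimensional periodic cubic lattices. The fixed-rate values are those tabulated in \cite{MW2015}. The last column is optimal, and one run attains it with any fixed success probability below $1$.}
\begin{ruledtabular}
\begin{tabular}{ccc}
$d$ & Fixed Rate & Best Schedule \\
\colrule
$\ge 5$ & $N^{1/2}$ & $N^{1/2}$ \\
$4$ & $\sqrt{N} \log^{3/2} N$ & $\sqrt{N \log N}$ \\
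$3$ & $N$ & $N^{2/3}$ \\
$2$ & $N^2 / \log^3 N$ & $N$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table*}
\caption{\label{table:connectivity}The largest total runtime, under the best schedule, among regular graphs with $\Theta(N)$ vertices whose connectivity is at least of the given order.}
\begin{ruledtabular}
\begin{tabular}{cccc}
Connectivity & Range & Worst Total Runtime & Guarantees $O(\sqrt{N})$ Exactly When \\
\colrule
Vertex/Edge, $\kappa$ & $1 \le \kappa \le N$ & $\Theta(N/\sqrt{\kappa})$ & $\kappa = \Omega(N)$ \\
Algebraic, $\lambda$ & $1 \le \lambda \le N$ & $\Theta(\sqrt{N} + N^{3/4}/\sqrt{\lambda})$ & $\lambda = \Omega(\sqrt{N})$ \\
Normalized Algebraic, $\mu$ & $N^{-2} \le \mu \le 1$ & $\Theta(\min\{N, \sqrt{N}/\mu^{3/4}\})$ & $\mu = \Omega(1)$
\end{tabular}
\end{ruledtabular}
\end{table*}

%-------------------------------------------------------------------------------

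\textit{Quantum Search with a Schedule.}---Take a connected graph with $N \ge 2$ vertices, Laplacian $L = D - A$, and maximum degree $k$. Positive edge weights are allowed, except in the results on connectivity. Let $\Lc = L/k$, which is the normalized Laplacian if the graph is regular. It has orthonormal eigenvectors $\ket{u_j}$ with eigenvalues $0 = \mu_0 < \mu_1 \le \dots \le \mu_{N-1} \le 2$, and $\ket{u_0}$ is the equal superposition $\ket{s}$. The particle starts in $\ket{s}$ and evolves under
\begin{equation}
\label{eq:H}
H(t) = \gamma(t) L - \ketbra{a}{a},
\end{equation}
where $a$ is the marked vertex. The \textit{schedule} $\gamma(t)$ is any real, piecewise continuous function.

A large jumping rate amounts to many walk steps per oracle query \cite{WA2015}, so we charge for both terms of $H$ and define the \textit{runtime} as
\[ T = \int \max\{1, k|\gamma(t)|\} \, dt. \]
This is never less than the elapsed time. The two are of the same order when $\gamma = O(1/k)$, as in both algorithms of \cite{MW2015} and on lattices with $d \ge 3$ \cite{CG2004}. Let $P(T)$ be the supremum of the success probability over schedules of runtime at most $T$. With classical repetitions, each costing at least one unit, the best \textit{total runtime} is $\Tt = \inf_{T \ge 1} T/P(T)$.

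The quantity that governs the search is
\begin{equation}
\label{eq:Z}
Z(T) = N \bra{a} \frac{1}{1 + T^2 \Lc^2} \ket{a} = \sum_j \frac{N |\braket{a}{u_j}|^2}{1 + T^2 \mu_j^2}.
\end{equation}
Roughly, it counts the modes that the walk cannot tell apart from $\ket{s}$ in time $T$. Our main result is that there is a universal constant $c > 0$ such that, for every graph, marked vertex, and $T > 0$,
\begin{equation}
\label{eq:main}
\frac{c}{Z(T)} \le P(T) \le \frac{2}{Z(T)}.
\end{equation}
Consequently,
\begin{equation}
\label{eq:total}
\Tt = \Theta \Big( \min_{T \ge 1} T Z(T) \Big).
\end{equation}
From \eqref{eq:Z}, $Z$ is decreasing, and for $C \ge 1$,
\begin{equation}
\label{eq:basic}
Z(T) \ge \max \Big\{ 1, \frac{N}{1 + 4T^2} \Big\}, \quad Z(T/C) \le C^2 Z(T).
\end{equation}
So $TZ(T) = \Omega(\sqrt{N})$ for $T \ge 1$, and this order can only be reached at $T = \Theta(\sqrt{N})$. Thus \textit{search in $O(\sqrt{N})$ total time is possible if and only if $Z(\sqrt{N}) = O(1)$}.

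Our schedule depends on $a$ only through the function $G(E) = \bra{a} (\Lc + E)^{-1} \ket{a}$. This is the same for all vertices of a \textit{walk-regular} graph, meaning one where every power of $L$ has a constant diagonal. Vertex-transitive and strongly regular graphs are examples. On other graphs, the schedule must be tuned to the type of vertex that is marked, as the critical rate must be in \cite{CNR2020}. Our lower bounds on runtime hold even with such tuning.

%-------------------------------------------------------------------------------

\textit{Limit on All Schedules.}---Intuitively, if we press a smooth dent into $\ket{s}$ so that it vanishes at $a$, then the oracle cannot see the resulting state and the walk barely moves it. Only the amplitude removed by the dent is available to the search.

To make this precise, fix a time scale $\sigma > 0$ and let the dent be
\[ \ket{h} = \frac{\sqrt{N}}{Z(\sigma)} \, \frac{1}{1 + \sigma^2 \Lc^2} \ket{a}. \]
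Then \eqref{eq:Z} gives
\begin{equation}
\label{eq:dent}
\braket{a}{h} = \frac{1}{\sqrt{N}}, \quad \|h\|^2 + \sigma^2 \|\Lc h\|^2 = \frac{1}{Z(\sigma)}.
\end{equation}
So $\ket{\chi} = \ket{s} - \ket{h}$ vanishes at $a$, and $H(t) \ket{\chi} = -k\gamma(t) \Lc \ket{h}$. If $V$ is the evolution operator of any schedule, then
\begin{equation}
\label{eq:frozen}
\| V\chi - \chi \| \le \int \| H(t) \chi \| \, dt = \tau \|\Lc h\|,
\end{equation}
where $\tau = \int k|\gamma| \, dt \le T$. Since $\bra{a} V \ket{s} = \bra{a} (V - I) \ket{\chi} + \bra{a} V \ket{h}$, the success amplitude has modulus at most $T \|\Lc h\| + \|h\|$. The Cauchy--Schwarz inequality and \eqref{eq:dent} now yield
\begin{equation}
\label{eq:limit}
P(T) \le \frac{1 + T^2/\sigma^2}{Z(\sigma)} \quad \text{for all } \sigma > 0.
\end{equation}
Taking $\sigma = T$ proves the right half of \eqref{eq:main}.

This is a hybrid argument in the tradition of \cite{BBBV1997, FG1998}. Li \cite{Li2026} also uses a function that vanishes at the marked vertex, as a weight on overlaps, and minimizes its Dirichlet energy. Our model is narrower than his, and the relevant quantity is instead $\|\Lc h\|$.

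Note that the oracle's strength played no role. In fact, the proof applies with an ancilla and any Hamiltonian $\Lc \otimes B_1(t) + \ketbra{a}{a} \otimes B_2(t) + I \otimes B_3(t)$. We just compare with $\ket{\chi}$ tensored with the ancilla state evolved by $B_3$ alone, and take $\tau = \int \|B_1\| \, dt$. So \eqref{eq:limit} also bounds the probability at $a$ for alternating phase-walks \cite{MarshWang2021} and controlled walks \cite{LLL2025}, even when queries are free.

%-------------------------------------------------------------------------------

\textit{Optimal Schedule.}---For $E > 0$, let $R = (\Lc + E)^{-1}$, so that $G(E) = \bra{a} R \ket{a}$. When $k\gamma = G(E)$, the Hamiltonian is $G(E) K(E)$, where
\[ K(E) = \Lc - \frac{\ketbra{a}{a}}{G(E)}. \]
Thus $K$ generates the evolution in the variable $\tau$, where $d\tau = k\gamma \, dt$. As in \cite{CG2004}, it has the eigenvector
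\[ \ket{\phi_E} = \frac{R\ket{a}}{\|Ra\|} \]
with eigenvalue $-E$. This tends to $\ket{a}$ for large $E$. At $E_0 = 1/\sigma$, where we take $\sigma \ge 1$, it has exactly the overlap that we need:
\begin{equation}
\label{eq:overlap}
\braket{\phi_{E_0}}{s} = \frac{1}{\sqrt{N \bra{a} (1 + \sigma \Lc)^{-2} \ket{a}}} \ge \frac{1}{\sqrt{Z(\sigma)}}.
\end{equation}

To carry this component to $\ket{a}$, fix $0 < \eta < 1/44$ and sweep $E$ from $E_0$ to $E_1 = 1/\eta$ according to
\begin{equation}
\label{eq:sweep}
k\gamma = G(E), \quad \frac{dE}{d\tau} = v(E) = \frac{\eta E^{3/2}}{\sqrt{\sigma}}.
\end{equation}
This is a local adiabatic evolution \cite{RC2002}, with a power law of the kind used in \cite{JRS2007, AL2022}. The new point is that the first adiabatic correction to $\ket{\phi_E}$ has a closed form, which can be bounded independently of the graph. In Sec.~I of the Supplemental Material, we use it to prove that the sweep's evolution operator $U$ satisfies
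\begin{equation}
\label{eq:adiabatic}
\big\| U \ket{\phi_{E_0}} - e^{i\theta} \ket{a} \big\| \le 11 \eta
\end{equation}
for some phase $\theta$.

When $Z(\sigma)$ is large, this error could swamp the overlap \eqref{eq:overlap}. We fix this with an optional first stage. With probability $1/2$, before sweeping, hold $E = E_0$ for $\tau = \pi\sigma$. This applies $W = e^{-i\pi\sigma K(E_0)}$, which flips the sign of $\ket{\phi_{E_0}}$. So $\ket{y} = (I - W)\ket{s}/2$ has the same overlap \eqref{eq:overlap} with $\ket{\phi_{E_0}}$ as $\ket{s}$ does. But it is short, since \eqref{eq:dent} and \eqref{eq:frozen} give
\[ \|y\| \le \|h\| + \frac{\pi\sigma}{2} \|\Lc h\| \le \frac{2}{\sqrt{Z(\sigma)}}. \]
By \eqref{eq:adiabatic},
\[ |\bra{a} U \ket{y}| \ge \braket{\phi_{E_0}}{y} - 11\eta \|y\| \ge \frac{1 - 22\eta}{\sqrt{Z(\sigma)}}. \]
Now $\bra{a} U \ket{y}$ is half the difference between the success amplitudes without and with the first stage. So the average of the two success probabilities is at least $|\bra{a} U \ket{y}|^2 \ge (1 - 44\eta)/Z(\sigma)$, and one of the two schedules does at least this well.

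It remains to find the runtime. Since $\bra{a} \Lc \ket{a} \le 1$, Jensen's inequality gives $1/G(E) \le 1 + E$, and hence $dT \le (1 + E) \, d\tau$. Together, the two stages take at most
\[ \pi(\sigma + 1) + \frac{2\sigma}{\eta} + \frac{2\sqrt{\sigma}}{\eta^{3/2}} \le \frac{11\sigma}{\eta^{3/2}}. \]
Writing $\epsilon = 44\eta$ and $C_\epsilon = 11 (44/\epsilon)^{3/2}$, we have shown that
\begin{equation}
\label{eq:attain}
P(C_\epsilon \sigma) \ge \frac{1 - \epsilon}{Z(\sigma)} \quad \text{for all } \sigma \ge 1, \ 0 < \epsilon < 1.
\end{equation}
Let $C = C_{1/2}$. For $T \ge C$, \eqref{eq:basic} and \eqref{eq:attain} give $P(T) \ge 1/[2C^2 Z(T)]$. For $T < C$, measuring immediately gives $P(T) \ge 1/N \ge 1/[(1 + 4C^2) Z(T)]$. This completes the proof of \eqref{eq:main}.

%-------------------------------------------------------------------------------

\textit{High Success Probability.}---Define
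\[ F^2 = N \sum_{j \ge 1} \frac{|\braket{a}{u_j}|^2}{\mu_j^2}. \]
Since $Z(\sigma) \le 1 + F^2/\sigma^2$ and $F \ge 1/2$, \eqref{eq:attain} reaches any fixed success probability $p < 1$ in runtime $O(F)$, on any graph. In particular, $\Tt = O(F)$. For comparison, let $S_i = \sum_{j \ge 1} |\braket{a}{u_j}|^2/\mu_j^i$. Under the spectral condition of \cite{CNR2020}, the critical fixed rate also has runtime $\Theta(F)$ in our units, but it only succeeds with probability $\Theta(S_1^2/S_2)$. In discrete time, Tulsi \cite{Tulsi2012} removed the analogous loss by adding an ancilla qubit. The sweep needs no ancilla.

On a walk-regular graph, this is optimal. For fixed $1/2 < p < 1$, the least runtime that gives success probability $p$ is
\begin{equation}
\label{eq:norm}
\Theta(F), \quad \text{where } F = \Big( \sum_{j \ge 1} \mu_j^{-2} \Big)^{1/2}.
\end{equation}
To see this, take $\sigma = \delta F$ and $x_j = 1/(\sigma\mu_j)^2$, so that $\sum_{j \ge 1} x_j = 1/\delta^2$. Then
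\[ Z(\sigma) - 1 = \sum_{j \ge 1} \frac{x_j}{1 + x_j} \ge \frac{\sum_j x_j}{1 + \sum_j x_j} = \frac{1}{1 + \delta^2}. \]
By \eqref{eq:limit}, $P(\delta^2 F) \le (1 + \delta^2)^2/(2 + \delta^2)$, which is less than $p$ for small $\delta$. So the quantum runtime is the Euclidean norm of the relaxation times $1/\mu_j$, while the normalized algebraic connectivity records only the largest of them.

%-------------------------------------------------------------------------------

\textit{Joined Complete Graphs.}---For two complete graphs of $N/2$ vertices joined by an edge, $\mu_1 \approx 8/N^2$, its eigenvector is asymptotically $\pm 1/\sqrt{N}$ at every vertex, and all higher $\mu_j$ are at least $1$ (Supplemental Material, Sec.~II). So
\[ Z(T) = 1 + \frac{1 + o(1)}{1 + T^2\mu_1^2} + \Theta \Big( \frac{N}{1 + T^2} \Big). \]
The bottleneck adds only one slow mode, which explains why search is fast. It also explains the success probability of $1/2$ found in \cite{MW2015}. By \eqref{eq:limit} and \eqref{eq:attain}, a single run reaches any fixed $0 < p < 1/2$ in runtime $\Theta(\sqrt{N})$, but any fixed $1/2 < p < 1$ takes $\Theta(N^2)$.

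%-------------------------------------------------------------------------------

\textit{Simplex of Complete Graphs.}---Search is slow when there are many slow modes. Suppose $\ket{a}$ has weight (squared projection) at least $m/N$ on the eigenvalues $\mu_j \le \beta$, so that $Z(T) \ge m/(1 + \beta^2T^2)$. Combining this with \eqref{eq:basic}, $TZ(T)$ is at least $\max\{mT/2, N/(5T)\}$ for $1 \le T \le 1/\beta$, and at least $\max\{T, m/(2\beta^2T)\}$ for $T \ge 1/\beta$. Taking geometric means,
\begin{equation}
\label{eq:slow}
\Tt = \Omega \big( \sqrt{m} \, \min\{ \sqrt{N}, 1/\beta \} \big).
\end{equation}

The simplex consists of $M + 1$ complete graphs of $M$ vertices, with each pair joined by one bridge and each vertex on one bridge. Give the bridges weight $w$, where $1 \le w \le M$. This vertex-transitive graph has $M$ eigenvalues $\mu_j = \Theta(w/M)$, and its other nonzero eigenvalues are $\Theta(1)$ (Supplemental Material, Sec.~II). Then $F^2 = \Theta(N + M^3/w^2)$, and \eqref{eq:slow} with $m = M$, together with $\Tt = \Omega(\sqrt{N})$, gives a matching lower bound:
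\[ \Tt = \Theta \big( \sqrt{N} + N^{3/4}/w \big). \]
At $w = 1$, this proves that no schedule improves on the scaling of \cite{MW2015}, and for $w = o(\sqrt{M})$, it does the same for \cite{Wong2015}. For $\sqrt{M} \le w \le M$, fast search at a fixed rate was recently proved at $w = M$ and observed numerically otherwise \cite{HSW2026}. The sweep provably achieves it on this whole range, with any fixed success probability below $1$.

%-------------------------------------------------------------------------------

\textit{Cubic Lattices.}---On a periodic lattice of fixed dimension $d$ and side $n = N^{1/d}$, the eigenvalues of $\Lc$ are $\Theta(|\vec{\jmath}\,|^2/n^2)$ for integer vectors $\vec{\jmath} \in (-n/2, n/2]^d$ \cite{CG2004}. So $F^2 = \Theta(n^4 \sum_{r=1}^n r^{d-5})$, and $F$ scales as $\sqrt{N}$ for $d \ge 5$, as $\sqrt{N \log N}$ for $d = 4$, and as $N^{2/d}$ for $d \le 3$.

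Repeating shorter runs does not help. For $1 \le T \le n^2$, counting the eigenvalues that are $O(1/T)$ gives $Z(T) = \Omega(N/T^{d/2})$. With $Z \ge 1$, this shows that $\Tt = \Omega(n^2)$ for $d = 2, 3$. For $d = 4$, it gives $TZ(T) = \Omega(n^3)$ when $T \le n$. When $T \ge n$, the modes with $|\vec{\jmath}\,| \ge \sqrt{n}$ contribute $\Omega(N \log N / T^2)$ to $Z$, so $TZ(T) = \Omega(T + N \log N / T) = \Omega(F)$. This proves the last column of Table~\ref{table:lattices}.

In particular, the Hamiltonian \eqref{eq:H} has a polynomial speedup in three dimensions, which it lacks at a fixed rate \cite{CG2004}. Walks with extra internal states are faster still \cite{CG2004b, ACNR2022}, and our lower bound shows that no schedule for \eqref{eq:H} can match them.

%-------------------------------------------------------------------------------

\textit{Guarantees from Connectivity.}---We can now say how poor an indicator connectivity is. Consider an unweighted $k$-regular graph. Its vertex or edge connectivity $\kappa \le k$ is the fewest vertices or edges whose removal disconnects it. Its normalized algebraic connectivity is $\mu = \mu_1$, and its algebraic connectivity is $\lambda = k\mu$. For every marked vertex,
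\begin{equation}
\label{eq:worst}
\Tt = O \Big( \min \Big\{ \frac{N}{\sqrt{k}}, \ \sqrt{N} + \frac{\sqrt{Nk}}{\lambda}, \ \frac{\sqrt{N}}{\mu^{3/4}} \Big\} \Big).
\end{equation}
This is tight. Whenever $1 \le k \le N$ and $k/N^2 \le \lambda \le k$, it is attained at some vertex of a regular graph with $\Theta(N)$ vertices, degree $\Theta(k)$, and algebraic connectivity $\Theta(\lambda)$. We prove both statements, and deduce Table~\ref{table:connectivity}, in Sec.~III of the Supplemental Material.

The two examples of \cite{MW2015} reflect the two ends of this bound. Every connected regular graph of degree $\Omega(N)$ supports fast search with a tuned schedule, however severe its bottlenecks. The unweighted simplex has $\kappa = \Theta(\sqrt{N})$ and $\lambda = 1$, and by Table~\ref{table:connectivity}, either value alone guarantees $O(N^{3/4})$. So it is as slow as a regular graph with either of these connectivities can be.

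Connectivity measures a graph's worst bottleneck, whereas search depends on how many slow modes meet at the marked vertex, as counted by $Z$. We leave open the corresponding questions for several marked vertices, and for a single schedule that must serve all vertices of a graph that is not walk-regular.

%-------------------------------------------------------------------------------

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material}
\end{center}

\section*{I. Error of the Sweep}

Here we prove \eqref{eq:adiabatic}. Primes denote derivatives with respect to $E$, and we write $\phi$ for the real unit vector $\ket{\phi_E}$. Since $R' = -R^2$,
\[ \phi' = -(R - \rho)\phi, \quad \text{where } \rho = \bra{\phi} R \ket{\phi}, \]
and $\braket{\phi}{\phi'} = 0$. Let $\zeta = R\phi'$. Because $\bra{a} R$ is proportional to $\bra{\phi}$, the vector $\zeta$ vanishes at the marked vertex. So the oracle term of $K$ annihilates it, and
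\[ (K + E)\zeta = (\Lc + E)\zeta = \phi'. \]
This makes $\zeta$ the first adiabatic correction.

To bound it, note that the spectrum of $R$ lies in $[0, 1/E]$, and that the standard deviation of an observable is at most half the length of an interval containing its spectrum. Hence
\[ \|\phi'\| \le \frac{1}{2E}, \quad \|\zeta\| \le \frac{1}{2E^2}. \]
Differentiating again, with $\rho' = -\bra{\phi} R^2 \ket{\phi} - 2\|\phi'\|^2$,
\[ \phi'' = \big( R^2 - \bra{\phi} R^2 \ket{\phi} \big) \phi - 2\|\phi'\|^2 \phi - (R - \rho)\phi'. \]
Each of the three terms has norm at most $1/(2E^2)$. So
\[ \|\zeta'\| \le \|R^2\phi'\| + \|R\phi''\| \le \frac{2}{E^3}. \]

Now define the approximate solution
\[ \xi(\tau) = e^{i\theta(\tau)} (\phi + iv\zeta), \quad \theta(\tau) = \int_0^\tau E \, d\tau. \]
Using $dE/d\tau = v$, $K\phi = -E\phi$, and $K\zeta = \phi' - E\zeta$, all but one of the terms in Schr\"odinger's equation cancel:
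\[ i \frac{d\xi}{d\tau} - K\xi = -e^{i\theta} v \, (v\zeta)'. \]
Since the exact evolution is unitary, the final value of $\xi$ differs from $U\xi(0)$ by at most the integral of the norm of the right side. With $v' = 3v/(2E)$, this is
\[ \int_{E_0}^{E_1} \|(v\zeta)'\| \, dE \le \int_{E_0}^{E_1} \frac{11 v}{4E^3} \, dE \le \frac{11\eta}{4\sqrt{\sigma}} \int_{1/\sigma}^\infty \frac{dE}{E^{3/2}} = \frac{11\eta}{2}. \]
At each end of the sweep, dropping the correction costs $\|v\zeta\| \le \eta/(2\sqrt{\sigma E}) \le \eta/2$. Finally, at $E = E_1$, the vector $E_1 R \ket{a} = \ket{a} - \Lc R \ket{a}$ is within $2/E_1 = 2\eta$ of $\ket{a}$, so its normalization $\ket{\phi_{E_1}}$ is within $4\eta$ of $\ket{a}$. The errors sum to $11\eta/2 + \eta + 4\eta < 11\eta$.

\section*{II. Graph Spectra}

\subsection*{Joined Complete Graphs}

Let $n = N/2$, which is the maximum degree. Functions that vanish on the bridge and sum to zero on each complete graph have Laplacian eigenvalue $n$. The remaining four eigenfunctions take one value $x$ off the bridge and one value $y$ on the bridge in the first complete graph, and they are even or odd under exchanging the two halves. The even ones have eigenvalues $0$ and $n$. An odd one with eigenvalue $z$ satisfies
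\[ zx = x - y, \quad zy = (n-1)(y - x) + 2y, \]
so $z^2 - (n+2)z + 2 = 0$. The larger root exceeds $n$. The smaller is asymptotically $2/n = 4/N$, and for it, $y = (1 - z)x \approx x$. So $\mu_1 \approx 8/N^2$. Note that the algebraic connectivity is $\Theta(1/N)$, rather than the $\Theta(1)$ listed in \cite{MW2015}, which only strengthens that example.

\subsection*{Simplex of Complete Graphs}

Label the vertices by ordered pairs $(i,j)$ of distinct elements of $\{0, \dots, M\}$, with $M \ge 2$. The first entry names the complete graph, and a bridge joins $(i,j)$ to $(j,i)$. Then $L = M(I - \Pi) + w(I - X)$, where $\Pi$ averages over each complete graph and $X$ swaps the entries. For a nonzero vector $x$ with $\sum_i x_i = 0$, let $f(i,j) = x_i$ and $g(i,j) = x_j$. Since $\Pi f = f$ and $\Pi g = -f/M$,
\[ Lf = wf - wg, \quad Lg = (1 - w)f + (M + w)g. \]
So both roots of $z^2 - (M + 2w)z + w(M+1) = 0$ are eigenvalues, and each occurs $M$ times. For $1 \le w \le M$, they are $\Theta(w)$ and $\Theta(M)$. Orthogonal to these functions and the constants, $\Pi = 0$, so the remaining eigenvalues are $M$ or $M + 2w$. Dividing by $k = M - 1 + w$ gives the values in the main text.

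\section*{III. Worst-Case Runtimes of Regular Graphs}

\subsection*{Upper Bounds}

Let $\nu(x)$ be the weight of $\ket{a}$ on the eigenvalues of $\Lc$ in $(0, x]$. Since $\bra{a} (I - \Lc)^2 \ket{a} = \bra{a} A^2 \ket{a}/k^2 = 1/k$, the weight on $[0, 1/2]$ is at most $4/k$. So
\[ Z(T) \le \frac{4N}{k} + \frac{4N}{T^2}, \quad F^2 \le 4N + \frac{4N}{k\mu^2}. \]
Taking $T = \sqrt{k}$ in \eqref{eq:total} gives the first bound in \eqref{eq:worst}, and $\Tt = O(F)$ gives the second.

The third follows from
\begin{equation}
\label{eq:nu}
\nu(x) \le 10\sqrt{x}.
\end{equation}
Estimates of this form are due to Lyons and Oveis Gharan \cite{LO2018}, and we include the short argument. We may assume $x \le 1/2$ and $\nu = \nu(x) > 0$. Let $f$ be the normalized projection of $\ket{a}$ onto the eigenvalues in $(0,x]$. It sums to zero, $f(a) = \sqrt{\nu}$, and $\bra{f} L \ket{f} \le kx$. Take a shortest path from $a$ to the set where $f \le \sqrt{\nu}/2$, and call its length $r$. The Cauchy--Schwarz inequality along this path gives $\nu \le 4rkx$. If $r = 1$, then multiplying by $\nu \le 4/k$ gives $\nu^2 \le 16x$. If $r \ge 2$, consider the path's vertices at distances $0, 3, 6, \dots$ from $a$, up to $r - 2$. Their closed neighborhoods are disjoint and contain at least $kr/6$ vertices in all, each with $f > \sqrt{\nu}/2$. So $\nu \le 24/(kr)$, and $\nu^2 \le 96x$. This proves \eqref{eq:nu}. Then
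\[ F^2 = 2N \int_\mu^\infty \frac{\nu(x)}{x^3} \, dx \le \frac{40N}{3\mu^{3/2}}, \]
which completes the proof of \eqref{eq:worst}.

\subsection*{Expanders of Complete Graphs}

Now we construct graphs that attain \eqref{eq:worst}, given an integer $1 \le k \le N$ and $k/N^2 \le \lambda \le k$. For every even $m \ge 4$, there is a 3-regular graph $B$ on $m$ vertices whose algebraic connectivity exceeds a positive universal constant \cite{HLW2006}. Let
\[ q = 6k, \quad \ell = \big\lceil (k\lambda)^{-1/2} \big\rceil, \quad m = \Theta \big( N/(k\ell) \big), \]
which is possible because $k\ell \le 2N$. Replace each edge of $B$ by a path of length $\ell$ to get $B_\ell$, and replace each vertex of $B_\ell$ by a complete graph of $q$ vertices, which we call a cluster. Clusters that are adjacent in $B_\ell$ are joined by $b$ edges as follows.

If $\lambda \ge 1$, join them by a $\lceil \lambda \rceil$-regular bipartite graph, so $b = q \lceil \lambda \rceil$. If $\lambda < 1$, perform $\lceil k\lambda \rceil$ switches, so $b = 2\lceil k\lambda \rceil$. A switch deletes one edge from each of the two clusters and pairs their endpoints across. Since $q = 6k$, we can choose the edges deleted from a cluster to form a matching. In both cases, the graph is regular with degree $\Theta(k)$, it has $\Theta(N)$ vertices, and
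\[ \frac{b}{q\ell^2} = \Theta(\lambda). \]

Let us show that its algebraic connectivity is $\Theta(\lambda)$. We write $Q$ for the sum of squared differences across edges, and we begin with $B_\ell$. Shift a real function $y$ on $B_\ell$ to have mean zero on the vertices of $B$. By Cauchy--Schwarz along each path and the expansion of $B$, $\sum_B y^2 = O(\ell) \, Q(y)$. On a path with endpoint $i$, we have $y^2 \le 2y(i)^2 + 2\ell \, Q_{\mathrm{path}}(y)$. Summing gives $\sum_{B_\ell} y^2 = O(\ell^2) \, Q(y)$, so $B_\ell$ has algebraic connectivity $\Omega(1/\ell^2)$.

On the full graph, split a mean-zero function as $f = \bar{f} + f_\perp$, where $\bar{f}$ is its average on each cluster. Also split $Q = Q_{\mathrm{in}} + Q_{\mathrm{out}}$ into edges within and between clusters. A complete graph minus a matching has algebraic connectivity at least $q - 2$, and each vertex has at most $q$ outside neighbors, so
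\[ Q_{\mathrm{in}}(f) \ge (q-2)\|f_\perp\|^2, \quad Q_{\mathrm{out}}(f_\perp) \le 2q\|f_\perp\|^2. \]
Hence $Q_{\mathrm{out}}(\bar{f}) \le 2Q_{\mathrm{out}}(f) + 2Q_{\mathrm{out}}(f_\perp) = O(Q(f))$. The bound for $B_\ell$ gives $Q_{\mathrm{out}}(\bar{f}) = \Omega(b/q\ell^2) \|\bar{f}\|^2$, and so $Q(f) = \Omega(\lambda) \|f\|^2$.

For the reverse inequality, define a \textit{tent} of integer radius $1 \le r \le \ell$ to equal $\max\{0, 1 - j/r\}$ on the clusters at distance $j$ in $B_\ell$ from a chosen center. A ball of radius $r$ in $B_\ell$ has $\Theta(r)$ vertices, so a tent has
\[ \|f\|^2 = \Theta(qr), \quad Q(f) = O(b/r). \]
Tents of radius $\lceil \ell/2 \rceil$ at two vertices of $B$ have disjoint supports. They span a plane on which $Q(f) = O(\lambda)\|f\|^2$, so the algebraic connectivity is $O(\lambda)$.

Now we find the runtime. First suppose $\lambda \ge 1/k$, so that $\ell = 1$. The functions that are constant on clusters form an $m$-dimensional space on which $Q(f) \le (6b/q)\|f\|^2$. So $\Lc$ has $m = \Theta(N/k)$ eigenvalues that are $O(\lambda/k)$. Some vertex has at least the average weight on them, and if it is marked, \eqref{eq:slow} gives
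\[ \Tt = \Omega \big( \min \{ N/\sqrt{k}, \ \sqrt{Nk}/\lambda \} \big). \]
Together with $\Tt = \Omega(\sqrt{N})$, this matches \eqref{eq:worst}.

Next suppose $\lambda < 1/k$, so that $b = 2$ and $\mu = \Theta(1/(k\ell)^2)$. Mark any vertex. Let $f$ be the tent of radius $r$ centered on its cluster, and let $E = 1/(kr)^2$. By Cauchy--Schwarz,
\[ G(E) \ge \frac{f(a)^2}{\bra{f} (\Lc + E) \ket{f}} \ge \frac{c_1}{\sqrt{E}} \]
for a universal $c_1 > 0$. By \eqref{eq:nu}, the eigenvalues above $c_2E$ contribute at most $\int_{c_2E}^\infty \nu(x) x^{-2} dx \le 20/\sqrt{c_2E}$ to $G(E)$. With $c_2 = (40/c_1)^2$, the rest contribute at least $c_1/(2\sqrt{E})$, so $\ket{a}$ has weight at least $c_1\sqrt{E}/2$ on $[0, c_2E]$. Therefore
\[ Z(T) = \Omega \left( \frac{N/(kr)}{1 + T^2/(kr)^4} \right) \quad \text{for every } r = 1, \dots, \ell. \]
For $1 \le T \le k^2$, taking $r = 1$ and using \eqref{eq:basic} gives $TZ(T) = \Omega(TN/k + N/T) = \Omega(N/\sqrt{k})$. For $k^2 \le T \le (k\ell)^2$, taking $r = \lceil \sqrt{T}/k \rceil$ gives $TZ(T) = \Omega(N\sqrt{T})$. For $T \ge (k\ell)^2$, taking $r = \ell$ gives $TZ(T) = \Omega(T + N(k\ell)^3/T) = \Omega(\sqrt{N}/\mu^{3/4})$. So this case also matches \eqref{eq:worst}.

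\subsection*{Individual Connectivities}

For the vertex or edge connectivity, $k \ge \kappa$ in \eqref{eq:worst} gives $\Tt = O(N/\sqrt{\kappa})$. To attain it, take the Cartesian product of a complete graph of $\kappa$ vertices with a cycle of length $m = \Theta(N/\kappa)$, where $m \ge 3$. This is vertex transitive with degree $k = \kappa + 1$. Removing fewer than $\kappa$ vertices leaves a vertex in each complete graph and an edge between each consecutive pair, so its vertex and edge connectivities are at least $\kappa$. The eigenvalues of $\Lc$ include the $m$ values $[2 - 2\cos(2\pi j/m)]/k$. For $1 \le T \le k$, all of them are $O(1/T)$, so $TZ(T) = \Omega(Tm + N/T) = \Omega(N/\sqrt{\kappa})$. For $T \ge k$, at least $\Omega(m\sqrt{k/T})$ of them are $O(1/T)$, so $TZ(T) = \Omega(N)$.

For the algebraic connectivity, the smaller of $N/\sqrt{k}$ and $\sqrt{Nk}/\lambda$ is at most their geometric mean $N^{3/4}/\sqrt{\lambda}$. So $\Tt = O(\sqrt{N} + N^{3/4}/\sqrt{\lambda})$. For $\lambda \ge 1$, the expander of complete graphs with $k = \min\{N, \lceil \lambda\sqrt{N} \rceil\}$ attains this.

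For the normalized algebraic connectivity, the first and third bounds in \eqref{eq:worst} give $\Tt = O(\min\{N, \sqrt{N}/\mu^{3/4}\})$. The expander of complete graphs with parameters $k = 1$ and $\lambda = \mu$ attains this. This completes Table~\ref{table:connectivity}.

%-------------------------------------------------------------------------------

\end{document}
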